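\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DN}{\mathrm{DN}}
\newcommand{\p}{\partial}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\bbR}{\mathbb R}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\let\phi=\varphi
\let\epsilon=\varepsilon

\title[Nodal deficiency without regularity]{Nodal deficiency and the Dirichlet-to-Neumann map in all dimensions, without regularity}
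\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berkolaiko, Cox, Helffer and Sundqvist identified the deficiency of a piecewise smooth planar partition with the Morse index of a Dirichlet-to-Neumann map. We prove this identity in every dimension, on any connected open subset of a closed Riemannian manifold, with no assumption on the boundary or the nodal set. Non-bipartite partitions are included. We also determine the kernel of the map, and show that a weighted version always detects the full multiplicity of the eigenvalue. In the same generality, the deficiency counts the unstable directions of the partition energy. As a result, locally minimal nodal partitions are globally minimal, and spectral minimal partitions of smooth Euclidean domains of any dimension are Courant sharp for their partition Laplacians.
\end{abstract}

\maketitle

\section{Introduction}

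Let $M$ be a smooth closed Riemannian manifold of dimension $n\ge2$, and let $\Omega\subset M$ be a \emph{domain}, by which we mean any nonempty connected open set. This covers $\Omega=M$, as well as every bounded domain in $\bbR^n$, placed in a large flat torus. Consider a real Dirichlet eigenfunction $\phi$ of $-\Delta$ on $\Omega$, with eigenvalue $\lambda_*$ and nodal domains $D_1,\dots,D_k$. If $\ell-1$ eigenvalues, counted with multiplicity, lie strictly below $\lambda_*$, the \emph{nodal deficiency} of $\phi$ is $\delta(\phi)=\ell-k$. We split the nodal set into its regular and singular parts,
\begin{equation}\label{eq:Gamma}
\Gamma=\{x\in\Omega:\phi(x)=0,\ \nabla\phi(x)\ne0\},\qquad
\Sigma=\{x\in\Omega:\phi(x)=0,\ \nabla\phi(x)=0\},
\end{equation}
and write $\sigma$ for surface measure on $\Gamma$ and $\rho=|\nabla\phi|\big|_\Gamma$.

For each of the weights $w=1$ and $w=\rho$ we will construct a self-adjoint two-sided Dirichlet-to-Neumann map $\DN_w$ at the energy $\lambda_*$. Its \emph{Morse index} $\Mor\DN_w$ is the dimension of its negative spectral subspace. The simplest case of our main theorem reads as follows.

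\begin{theorem}\label{thm:nodal}
For every domain $\Omega$ and every eigenfunction $\phi$,
\[
\delta(\phi)=\Mor\DN_1=\Mor\DN_\rho,\qquad
\dim\ker(\Delta+\lambda_*)=\dim\ker\DN_\rho+1,
\]
and $\DN_\rho$ has compact resolvent. If $\sigma(\Gamma)<\infty$, then $\ker\DN_1=\ker\DN_\rho$.
\end{theorem}

The operator $\DN_w$ acts on those $g\in L^2(\Gamma,w\,d\sigma)$ that satisfy $\int_{\Gamma\cap\p D_i}g\,\p_{\nu_i}\phi\,d\sigma=0$ for every $i$, where $\nu_i$ is the outward normal of $D_i$. To apply it, one extends $g$ to a solution of $-\Delta u=\lambda_*u$ on each nodal domain, adds the outward normal derivatives from the two sides of $\Gamma$, divides by $w$, and projects back onto the constrained subspace.

The unweighted operator $\DN_1$ is that of Berkolaiko, Cox, Helffer and Sundqvist~\cite{BCHS}, who sharpened earlier formulas~\cite{BCM,CJM,HS} involving the energy $\lambda_*+\epsilon$. Their main result, \cite[Theorem~1.7]{BCHS}, gives the index and the nullity when $\Omega$ is planar and piecewise $C^2$, and the partition is bounded by finitely many smooth arcs meeting transversally. For $n\ge3$ their argument requires a smooth nodal set \cite[Remark~1.9]{BCHS}. Later work on partitions with corners~\cite{BCCKM,BCCMhom} is also two-dimensional. One obstacle is that these methods use $H^{1/2}$ spaces on the boundaries of Lipschitz subdomains. Nodal domains in higher dimensions need not be Lipschitz: the ball in $\bbR^3$ has an eigenfunction with nodal domain $\{x^2+y^2>2z^2\}$.

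We treat non-bipartite partitions with real line bundles, a variant of the double covers of~\cite{HHOO} and of the sign weights of~\cite{BCHS}.

\begin{definition}
A \emph{sign bundle} $L$ over $\Omega$ is a real line bundle with locally constant transition functions equal to $\pm1$. We write $H^1_0(\Omega;L)$ for the completion of $C_c^\infty(\Omega;L)$ in the norm $\|u\|_1^2=\int(|\nabla u|^2+u^2)$, and $-\Delta^L$ for the self-adjoint operator of the form $\int\nabla u\cdot\nabla v$ on this space.
\end{definition}

Locally a section is a function defined up to sign, so $|u|$, $uv$ and $\nabla u\cdot\nabla v$ are ordinary functions. The notation $D_i$, $\delta(\phi)$, $\Gamma$, $\Sigma$, $\rho$ therefore makes sense for an eigenfunction $\phi$ of $-\Delta^L$. When $L$ is nontrivial, one nodal domain may lie on both sides of a component of $\Gamma$. We call such a component a \emph{crack}.

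A \emph{partition} of $\Omega$ is a family $\cD=\{D_i\}_{i=1}^k$ of disjoint subdomains with dense union. Taking closures and interiors relative to $\Omega$, put $D_{ij}=\Int\overline{D_i\cup D_j}$ for $i\ne j$, and call $D_i$ and $D_j$ \emph{neighbors} when $D_{ij}\ne D_i\cup D_j$. The \emph{junction set} $T$ consists of the points of $\Omega$ that belong to three or more of the $\overline{D_i}$.

\begin{definition}\label{def:adm}
A partition is \emph{admissible} if it is two-sided, meaning that $\Int\overline{D_i}=D_i$ for all $i$, and its graph of neighbors is connected. It satisfies the \emph{strong pair compatibility condition} (SPCC) of~\cite{BCHS,HS} if positive Dirichlet ground states $u_i$ of the $D_i$, extended by zero, can be normalized so that $u_i-u_j$ is a Dirichlet eigenfunction of $D_{ij}$ for all neighbors $D_i,D_j$.
\end{definition}

Admissibility is a purely topological condition. For an admissible partition, $\Omega\setminus T$ is a domain, and changing sign across every interface defines a sign bundle $L_\cD$ over it; see Section~\ref{sec:spcc}. We call $\Delta^\cD:=\Delta^{L_\cD}$ the \emph{partition Laplacian}. We can now state our main theorem, which contains Theorem~\ref{thm:nodal} as the case of the trivial bundle.

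\begin{theorem}\label{thm:main}
Let $L$ be a sign bundle over a domain $\Omega$, and let $\phi$ be a nonzero element of $E=\ker(\Delta^L+\lambda_*)$. For $w\in\{1,\rho\}$ the operator $\DN_w$ is self-adjoint and bounded below, with
\begin{gather}
\delta(\phi)=\Mor\DN_w,\label{eq:index}\\
\dim\Big\{\psi\in E:\int_\Gamma\psi^2\,w\,d\sigma<\infty\Big\}=\dim\ker\DN_w+1.\label{eq:mult}
\end{gather}
The left side of \eqref{eq:mult} equals $\dim E$ if $w=\rho$, and also if $\sigma(\Gamma)<\infty$. If there are no cracks, then $\DN_\rho$ has compact resolvent.

An admissible partition $\cD$ satisfies the SPCC if and only if it is the nodal partition of an eigenfunction of $-\Delta^\cD$. In that case there are no cracks, and all of the above applies on $\Omega\setminus T$.
\end{theorem}

\begin{remark}
Appendix~\ref{sec:weights} shows that Theorem~\ref{thm:main} contains \cite[Theorem~1.7]{BCHS}. We do not know whether the integrability condition in \eqref{eq:mult} can fail for $w=1$. For the ordinary Laplacian, $\sigma(\Gamma)$ is finite on closed manifolds~\cite{HaSi}, on $C^1$ and convex Euclidean domains~\cite{LMNN,ZZ}, and on Lipschitz polytopes~\cite{CZ}.
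\end{remark}

The proof rests on two observations. First, $\Sigma$ has zero capacity, so once arbitrary domains are allowed it can be made part of the boundary. Second, the constraints defining $\DN_1$ must be continuous on $L^2(\Gamma)$, although $\nabla\phi$ may be unbounded near $\p\Omega$. We show, using the monotonicity formula of Alt, Caffarelli and Friedman, that $\nabla\phi$ is always bounded \emph{on the interface between two different nodal domains}. A finite-dimensional signature count then replaces the spectral flow of~\cite{BCHS}.

The same framework describes the stability of the partition energy $\Lambda(\cD)=\max_i\lambda_1(D_i)$, where $\lambda_1$ is the lowest Dirichlet eigenvalue. A \emph{deformation} of $\Omega$ is a smooth family of diffeomorphisms $F_s$ of $M$, defined for $s$ near $0\in\bbR^p$, with $F_0=\mathrm{id}$ and $F_s(\Omega)=\Omega$. Its \emph{support} is the closure in $M$ of the set of points that it moves. Let $a$ be the bilinear form of $\DN_1$, and put $b_i=\int_{D_i}\phi^2$.

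\begin{theorem}\label{thm:hess}
Let $\phi$ be as in Theorem~\ref{thm:main}, with nodal partition $\cD$.
\begin{enumerate}
\item Let $F_t$ be a one-parameter deformation of $\Omega$ with initial velocity $X$. Set $g=(\nabla_X\phi)|_\Gamma$ and $e_i(t)=\lambda_1(F_t(D_i))$. Then $\sum_ib_ie_i'(0)=0$. All the $e_i'(0)$ vanish if and only if $g\in\dom(a)$, and then
\begin{equation}\label{eq:hess}
\sum_ib_ie_i''(0)=2a(g,g).
\end{equation}
\item The deficiency $\delta(\phi)$ is the largest $p$ for which some $p$-parameter deformation satisfies $\Lambda(F_s\cD)\le\lambda_*-c|s|^2$ for some $c>0$ and all small $s$. The maximum is attained by a deformation, supported in $\Omega\setminus\Sigma$, along which the $k$ ground state energies remain equal.
\item Suppose instead that $\cD$ is an admissible partition of $\Omega$ satisfying the SPCC, that $\phi$ is the corresponding eigenfunction of $-\Delta^\cD$, and that $T$ has zero capacity. Then \textup{(1)} and \textup{(2)} hold for the deformations of $\Omega$ whose support meets $T$ in a compact set, even if they move $T$.
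\end{enumerate}
\end{theorem}

Statements of this type were proved for smooth partitions in~\cite{BCCM,BKS}, and for partitions of surfaces with corners in~\cite{BCCKM}. We record two consequences.

\begin{corollary}\label{cor:local}
In the setting of Theorem~\ref{thm:main}, the following are equivalent for the nodal partition $\cD$:
\begin{enumerate}
\item[(a)] $\delta(\phi)=0$;
\item[(b)] $\cD$ minimizes $\Lambda$ among all families of $k$ disjoint subdomains, over each of which $L$ is trivial;
\item[(c)] $\Lambda(F_s\cD)$ has a local minimum at $s=0$ for every deformation of $\Omega$.
\end{enumerate}
In particular, for the ordinary Laplacian, a locally minimal nodal partition is globally minimal.
\end{corollary}

\begin{corollary}\label{cor:min}
Let $\Omega\subset\bbR^n$ be a bounded smooth domain, and let $\{\omega_i\}$ minimize $\Lambda$ among all families of $k$ disjoint subdomains. Then $\cD=\{\Int\overline{\omega_i}\}$ is an admissible partition with the same energy, and its junction set has zero capacity. It is the nodal partition of an eigenfunction of $-\Delta^\cD$ of deficiency zero.
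\end{corollary}

Corollary~\ref{cor:local} extends a theorem of~\cite{BCCKM} for surfaces. For the ordinary Laplacian, (a)$\Leftrightarrow$(b) goes back to~\cite{HHOT,HHOT3} in dimensions two and three. Corollary~\ref{cor:min} is the analogue, in all dimensions, of the planar magnetic characterization of minimal partitions~\cite{HH}.

\subsection*{Outline}
Section~\ref{sec:prelim} contains the facts we need about sections, traces and the gradient on the nodal set, together with the characterization of the SPCC. The operator $\DN_w$ is constructed in Section~\ref{sec:def}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:index}. Section~\ref{sec:hess} proves Theorem~\ref{thm:hess} and the corollaries. Section~\ref{sec:sphere} works out an example on the sphere, and Appendix~\ref{sec:weights} compares our definitions with those of~\cite{BCHS}.

\section{Preliminaries on sections and nodal sets}\label{sec:prelim}

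We write $V=H^1_0(\Omega;L)$, denote the $L^2$ norm by $\|\cdot\|$, and set
\[
Q(u,v)=\int_\Omega(\nabla u\cdot\nabla v-\lambda_*uv),\qquad u,v\in V.
\]
Thus $E=\{u\in V:Q(u,\cdot)=0\}$. Constants $C$ may depend on $\phi$ and may change between lines.

\subsection{Sobolev spaces of sections}

For a locally $H^1$ section we have $|\nabla|u||=|\nabla u|$ almost everywhere. Hence $u\in V$ implies $|u|\in H^1_0(\Omega)\subset H^1(M)$, with the same norm. By the Sobolev inequality on $M$, the space $V$ embeds in $L^q$ for some $q>2$. Together with Rellich's theorem on small balls in $\Omega$, this shows that $V$ embeds compactly in $L^2$. In particular, $-\Delta^L$ has discrete spectrum.

\begin{lemma}\label{lem:trunc}
Let $U\subset\Omega$ be open, and let $u\in H^1_{\rm loc}(U;L)$ satisfy $|u|\in H^1_0(U)$. Choose Lipschitz functions $f_m\ge0$, compactly supported in $U$, with $f_m\to|u|$ in $H^1$. Then
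\[
u_m=\max\{-f_m,\min\{u,f_m\}\}
\]
are compactly supported $H^1$ sections, and $\|u-u_m\|_1\to0$. Consequently $u\in H^1_0(U;L)$.
\end{lemma}

\begin{proof}
The formula is odd in $u$, so it defines a section. Since $|u-u_m|=(|u|-f_m)^+$, we have $\|u-u_m\|_1\le\||u|-f_m\|_1$. Each $u_m$ can be smoothed with a partition of unity and a mollifier.
\end{proof}

A set of zero $H^1$ capacity is called \emph{polar}. We use the following standard facts \cite[Chapter~2]{HKM}. Sets of $\sigma$-finite $\cH^{n-2}$ measure are polar, and removing a relatively closed polar set does not disconnect a domain. If $K$ is a compact polar subset of an open set $O$, there are cutoffs
\begin{equation}\label{eq:cutoff}
\eta_m\in C_c^\infty(O),\qquad 0\le\eta_m\le1,\qquad \eta_m=1\text{ near }K,\qquad \|\eta_m\|_1\to0.
\end{equation}
Multiplying test sections by $1-\eta_m$ shows that removing a relatively closed polar set from $\Omega$ changes neither $V$ nor $H^1_0(\Omega)$.

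\subsection{The trace on the nodal set}

The next lemma is classical for functions; see~\cite{HaSi}. We recall the argument, which is local.

\begin{lemma}\label{lem:polar}
The singular set $\Sigma$ is polar.
\end{lemma}

\begin{proof}
Work in one of countably many charts over which $L$ is trivial. By strong unique continuation~\cite{Ar}, $\phi$ vanishes to some finite order $d\ge2$ at $x\in\Sigma$. Its leading Taylor polynomial is harmonic for the metric frozen at $x$. So for some multi-index $\alpha$ with $|\alpha|=d-2$, the Hessian of $\p^\alpha\phi$ at $x$ is nonzero and trace free, and hence has rank at least two. Thus two of the functions $\p_j\p^\alpha\phi$ vanish at $x$ with independent differentials. There are countably many such pairs of functions, so $\Sigma$ lies in a countable union of submanifolds of codimension two.
\end{proof}

It follows that $\Omega'=\Omega\setminus\Sigma$ is connected and that $V_c=C_c^\infty(\Omega';L)$ is dense in $V$. The set $\Gamma$ is a smooth hypersurface, relatively closed in $\Omega'$. The local trace theorem gives a continuous map
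\[
\gamma\colon V\to L^2_{\rm loc}(\Gamma;L),\qquad \gamma(V_c)=C_c^\infty(\Gamma;L).
\]
Set $H_w=L^2(\Gamma,w\,d\sigma;L)$ and $V_0=H^1_0(\{\phi\ne0\};L)\subset V$.

\begin{lemma}\label{lem:trace}
We have $\ker\gamma=V_0$. If $u\in V$ and $\gamma u\in H_w$, there are $v_m\in V_c$ with $v_m\to u$ in $V$ and $\gamma v_m\to\gamma u$ in $H_w$.
\end{lemma}

\begin{proof}
Take the truncations $u_m$ of Lemma~\ref{lem:trunc}, with $U=\Omega'$. They satisfy $|\gamma u_m|\le|\gamma u|$, and along a subsequence $\gamma u_m\to\gamma u$ almost everywhere. If $\gamma u\in H_w$, dominated convergence gives $\gamma u_m\to\gamma u$ in $H_w$. Since $w$ is locally bounded, a sufficiently fine mollification of each $u_m$ yields $v_m$.

If $\gamma u=0$, then $\gamma u_m=0$. The support of $u_m$ is covered by finitely many charts in which $\Gamma$ is flat or empty. The description of $H^1_0$ on a half-space by vanishing trace gives $u_m\in V_0$, and so $u\in V_0$. The inclusion $V_0\subset\ker\gamma$ follows from the continuity of $\gamma$.
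\end{proof}

In particular $\phi\in V_0$. The space $V_0$ is the orthogonal sum of the spaces $H^1_0(D_i;L)$, and the section $\phi/|\phi|$ identifies each of these with $H^1_0(D_i)$. Hence $\phi_i:=\phi\,1_{D_i}\in V_0$, and $u_i:=|\phi_i|$ is a positive Dirichlet eigenfunction of $D_i$. So $\lambda_1(D_i)=\lambda_*$, and this eigenvalue is simple. The $\phi_i$ are orthogonal and have the same Rayleigh quotient, so there are finitely many of them by compactness. Writing $\Phi=\spn\{\phi_1,\dots,\phi_k\}$, and $\Phi^\perp$ for its $L^2$-orthogonal complement, we conclude that
\begin{equation}\label{eq:V0}
Q\ge0\text{ on }V_0,\qquad Q(\Phi,V_0)=0,\qquad Q\text{ is coercive on }V_0\cap\Phi^\perp.
\end{equation}

\subsection{The gradient on the nodal set}\label{sec:flux}

Let $\Gamma_{ij}$ be the part of $\Gamma$ with $D_i$ on one side and $D_j$ on the other. It is a union of components of $\Gamma$, and the cracks make up $\bigcup_i\Gamma_{ii}$. Let $\kappa_i$ be the sum of the outward normal derivatives of $\phi_i$ from the two sides of $\Gamma$. The two terms cancel on $\Gamma_{ii}$, so
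\begin{equation}\label{eq:kappa}
\kappa_i=\p_{\nu_i}\phi=-\kappa_j\ \text{ on }\Gamma_{ij}\ (j\ne i),\qquad \kappa_i=0\ \text{ elsewhere on }\Gamma.
\end{equation}

The zero extension of $u_i$ need not be continuous, so we approximate it. Exhaust $D_i$ by smooth subdomains $D_i^m$, and let $u_i^m$ be their positive ground states, extended by zero, with $\|u_i^m\|=\|u_i\|$. These are continuous, they satisfy $\Delta u_i^m+\lambda_1(D_i^m)u_i^m\ge0$ on $M$, and they converge to $u_i$ in $H^1(M)$. The local maximum principle for subsolutions bounds them uniformly. Hence $u_i$ is bounded, and
\[
\mu_i:=\Delta u_i+\lambda_*u_i\in H^{-1}(M)
\]
is a nonnegative, and therefore finite, measure on $M$. Since $\phi$ was arbitrary, every eigenfunction of $-\Delta^L$ is bounded. By Green's formula, the restriction of $\mu_i$ to $\Omega'$ equals $\rho\,d\sigma$ on $\Gamma_{ij}$ for $j\ne i$, equals $2\rho\,d\sigma$ on $\Gamma_{ii}$, and vanishes elsewhere. Summing over $i$ gives the identity $(\Delta+\lambda_*)|\phi|=2\rho\,d\sigma$ in $\Omega'$, familiar from~\cite{SZ}.

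\begin{lemma}\label{lem:green}
We have $\int_\Gamma\rho\,d\sigma<\infty$, and every $v\in V$ satisfies
\begin{equation}\label{eq:green}
\int_\Gamma|\gamma v|\,\rho\,d\sigma\le C\|v\|_1,\qquad Q(\phi_i,v)=\int_\Gamma\kappa_i\,\gamma v\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
The first claim holds because the $\mu_i$ are finite. For $v\in V_c$,
\[
2\int_\Gamma|\gamma v|\,\rho\,d\sigma=\int_\Omega\big(\lambda_*|\phi||v|-\nabla|\phi|\cdot\nabla|v|\big)\le C\|v\|_1,
\]
and the formula for $Q(\phi_i,v)$ is Green's formula. Both extend to $V$ by density, since $|\kappa_i|\le\rho$.
\end{proof}

We need the Caffarelli--Jerison--Kenig form~\cite{CJK} of the monotonicity formula of~\cite{ACF}. The following Riemannian statement combines Theorem~1.1 and Lemma~2.2 of~\cite{TZ}; see also~\cite{MP}.

\begin{lemma}\label{lem:acf}
There are $r_0,C_0>0$, depending only on $M$, with the following property. If $f_1,f_2\in C(M)$ satisfy $0\le f_j\le A$, $\Delta f_j\ge-A$ and $f_1f_2=0$, then
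\[
\prod_{j=1}^2\frac1{r^2}\int_{B_r(x)}\frac{|\nabla f_j|^2}{\dist(\cdot,x)^{n-2}}\le C_0A^4\qquad\text{for }x\in M,\ 0<r<r_0.
\]
\end{lemma}

\begin{proposition}\label{prop:flux}
For $i\ne j$ the function $\rho$ is bounded on $\Gamma_{ij}$, and
\begin{equation}\label{eq:flux}
\int_{\Gamma_{ij}\cap B_r(x)}\rho\,d\sigma\le Cr^{n-1}\qquad\text{for all }x\in M,\ r>0.
\end{equation}
Consequently $\kappa_i/w\in H_w$ for both weights.
\end{proposition}

\begin{proof}
Since $\rho\,d\sigma$ is finite, we may assume $2r<r_0$. Apply Lemma~\ref{lem:acf} to $u_i^m$ and $u_j^m$, bound the distance by $2r$, and let $m\to\infty$. This gives
\[
\|\nabla u_i\|_{L^2(B_{2r}(x))}\,\|\nabla u_j\|_{L^2(B_{2r}(x))}\le Cr^n.
\]
One of the factors, say the first, is therefore at most $Cr^{n/2}$. Both $\mu_i$ and $\mu_j$ equal $\rho\,d\sigma$ on $\Gamma_{ij}$, so we may estimate with whichever we like. Take a cutoff $0\le\zeta\le1$, supported in $B_{2r}(x)$ and equal to one on $B_r(x)$, with $|\nabla\zeta|\le2/r$. Then
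\[
\int_{\Gamma_{ij}\cap B_r(x)}\rho\,d\sigma\le\int\zeta\,d\mu_i=\int(\lambda_*u_i\zeta-\nabla u_i\cdot\nabla\zeta)\le Cr^n+Cr^{n/2}r^{n/2-1},
\]
which proves \eqref{eq:flux}. Letting $r\to0$ at $x\in\Gamma_{ij}$ gives $\rho(x)\le C$. Hence $\kappa_i^2/w\le C\rho$ for both weights, and $\rho$ is integrable.
\end{proof}

\subsection{Pair compatibility and the partition Laplacian}\label{sec:spcc}

Let $\cD$ be an admissible partition of $\Omega$. Since the $D_l$ are disjoint and open, and their closures cover $\Omega$,
\begin{equation}\label{eq:cover}
D_i=\Int\overline{D_i}=\Omega\setminus\bigcup_{l\ne i}\overline{D_l},\qquad D_{ij}=\Omega\setminus\bigcup_{l\ne i,j}\overline{D_l}.
\end{equation}
Thus $D_{ij}\setminus(D_i\cup D_j)$ is the set of points lying in $\overline{D_i}$ and $\overline{D_j}$ and in no other closure. In particular, $D_{ij}$ is connected when $D_i$ and $D_j$ are neighbors. The $D_i$ and the $D_{ij}$ for neighboring pairs cover $\Omega\setminus T$, which is therefore a domain. Two different sets $D_{ij}$ meet in a single $D_l$ or not at all. So we can define $L_\cD$ by declaring a section to be a family of functions $v_i$ on $D_i$, and $v_{ij}$ on $D_{ij}$ for neighbors with $i<j$, such that
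\[
v_{ij}=v_i\ \text{ on }D_i,\qquad v_{ij}=-v_j\ \text{ on }D_j.
\]

\begin{proposition}\label{prop:spcc}
An admissible partition satisfies the SPCC if and only if it is the nodal partition of an eigenfunction of $-\Delta^\cD$. Such an eigenfunction has no cracks.
\end{proposition}

\begin{proof}
Assume the SPCC. Neighbors have equal ground state energies, so all the $D_i$ have the same one, $\lambda_*$. The smooth representative of $u_i-u_j$ on $D_{ij}$ is positive on $D_i$ and negative on $D_j$. By continuity it vanishes on the rest of $D_{ij}$. These functions, together with the $u_i$, form a smooth section $\phi$ with $-\Delta\phi=\lambda_*\phi$ and nodal partition $\cD$. As $|\phi|=\sum u_i\in H^1_0(\Omega\setminus T)$, Lemma~\ref{lem:trunc} puts $\phi$ in the form domain. It is therefore an eigenfunction.

Conversely, let $\phi$ be an eigenfunction with nodal partition $\cD$. We have seen that $u_i=|\phi|1_{D_i}$ is a ground state of $D_i$. For neighbors, $\phi$ is represented on the connected set $D_{ij}$ by a nontrivial solution of the eigenvalue equation that has a zero. This solution changes sign, by the strong maximum principle. So it equals $\pm(u_i-u_j)$, which lies in $H^1_0(D_{ij})$, and the SPCC holds.

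Finally, a point of $\Gamma_{ii}$ would belong to $\Int\overline{D_i}\setminus D_i$, which is empty.
\end{proof}

\section{Constructing the Dirichlet-to-Neumann operator}\label{sec:def}

We return to a general eigenfunction $\phi$ of $-\Delta^L$, and fix $w\in\{1,\rho\}$. We use the form method, as in~\cite{AE,AEKS,AM,BCHS}, but work in the single space $V$ rather than in trace spaces of the individual subdomains.

\subsection{The form and its operator}

By Proposition~\ref{prop:flux},
\[
S_w=\Big\{g\in H_w:\int_\Gamma\kappa_i\,g\,d\sigma=0\text{ for }i=1,\dots,k\Big\}
\]
is a closed subspace of $H_w$, whose orthogonal complement is spanned by the $\kappa_i/w$. Let $\Pi_w$ be the orthogonal projection onto $S_w$. The normalized solutions of the eigenvalue equation off the nodal set form the space
\[
W=\{u\in V\cap\Phi^\perp:Q(u,v)=0\text{ for all }v\in V_0\}.
\]
By \eqref{eq:V0} we have $W\cap V_0=\{0\}$, so $\gamma$ is injective on $W$. We will see in Lemma~\ref{lem:split} that every $g\in\gamma(V)\cap S_w$ is the trace of some $u^g\in W$. Define
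\begin{equation}\label{eq:a}
a_w(g,h)=Q(u^g,u^h),\qquad \dom(a_w)=\gamma(V)\cap S_w.
\end{equation}
The form $a$ of the introduction is $a_1$.

If $u\in V$ and $Q(u,V_0)=0$, then $Q(u,v)$ depends on $v$ only through $\gamma v$. The \emph{two-sided normal derivative} of $u$ is the distributional section on $\Gamma$ given by
\[
\langle\gamma_Nu,\gamma v\rangle=Q(u,v),\qquad v\in V_c.
\]
For example, $\gamma_N\phi_i=\kappa_i$.

\begin{theorem}\label{thm:op}
The form $a_w$ is densely defined in $S_w$, bounded below and closed. The space $\cC=C_c^\infty(\Gamma;L)\cap S_w$, which does not depend on $w$, is a form core. The associated self-adjoint operator is
\begin{equation}\label{eq:op}
\DN_wg=\Pi_w\big(w^{-1}\gamma_Nu^g\big),\qquad
\dom(\DN_w)=\{g\in\dom(a_w):w^{-1}\gamma_Nu^g\in H_w\}.
\end{equation}
It has compact resolvent whenever $\int_{\Gamma\cap B_r(x)}w\,d\sigma\le Cr^{n-1}$ for all $x\in M$ and $r>0$.
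\end{theorem}

\subsection{The constraints}

\begin{lemma}\label{lem:dual}
We have $\sum c_i\kappa_i=0$ if and only if $c_1=\dots=c_k$. Hence $S_w$ has codimension $k-1$, and there are $z_1,\dots,z_{k-1}\in V_c$ with
\begin{equation}\label{eq:z}
Q(\phi_i,z_j)=\delta_{ij}\quad(i<k),\qquad Q(\phi_k,z_j)=-1.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:kappa}, the relation holds exactly when $c_i=c_j$ for every nonempty $\Gamma_{ij}$. This says that $\sum c_i1_{D_i}$ extends to a locally constant function on the connected set $\Omega'$. So $Q(\phi_1,\cdot),\dots,Q(\phi_{k-1},\cdot)$ are linearly independent on $V_c$, and we choose the $z_j$ dual to them. The last equality follows from $\sum_iQ(\phi_i,\cdot)=Q(\phi,\cdot)=0$.
\end{proof}

Let $V_1=\{u\in V:Q(\Phi,u)=0\}$. By \eqref{eq:z},
\[
Pu=u-\sum_{j<k}Q(\phi_j,u)z_j
\]
is a bounded projection of $V$ onto $V_1$. By \eqref{eq:green}, $\gamma(PV_c)=\cC$.

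\begin{lemma}\label{lem:split}
There is a $Q$-orthogonal decomposition $V_1=V_0\oplus W$, with bounded projections, and $\gamma(V)\cap S_w=\gamma(W)\cap H_w$.
\end{lemma}

\begin{proof}
Both $V_0$ and $W$ are closed subspaces of $V_1$, and they meet trivially. Given $u\in V_1$, the coercivity in \eqref{eq:V0} provides $y\in V_0\cap\Phi^\perp$ such that $Q(u-y,\cdot)$ vanishes on $V_0\cap\Phi^\perp$. It also vanishes on $\Phi$, because $u-y\in V_1$. Subtracting from $u-y$ its $L^2$ projection onto $\Phi$ leaves an element of $W$. This proves the decomposition, and so $\gamma(V_1)=\gamma(W)$. Finally, if $\gamma u\in H_w$, then \eqref{eq:green} shows that $\gamma u\in S_w$ exactly when $u\in V_1$.
\end{proof}

\begin{lemma}\label{lem:core}
The space $\cC$ is dense in $S_w$, and $\{u^h:h\in\cC\}$ is dense in $W$. For each $g\in\dom(a_w)$ there are $h_m\in\cC$ with $h_m\to g$ in $H_w$ and $u^{h_m}\to u^g$ in $V$.
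\end{lemma}

\begin{proof}
Given $g\in S_w$, choose $g_m\in C_c^\infty(\Gamma;L)$ converging to $g$ in $H_w$. Then $g_m-\sum_{j<k}(\int\kappa_jg_m\,d\sigma)\gamma z_j$ lies in $\cC$ and also converges to $g$.

Given $u\in W$, choose $v_m\in V_c$ converging to $u$, and put $h_m=\gamma Pv_m\in\cC$. Then $Pv_m\to u$. Since $u^{h_m}$ is the $W$-component of $Pv_m$, it converges to $u$ as well. If $\gamma u\in H_w$, we take the $v_m$ from Lemma~\ref{lem:trace}. Then $h_m\to\gamma u$ in $H_w$, because $Q(\phi_j,v_m)\to0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:op}}

We first use the compactness argument of \cite[Lemma~2.3]{AM} to show that for each $\epsilon>0$
\begin{equation}\label{eq:ehrling}
\|u^g\|^2\le\epsilon\|u^g\|_1^2+C_\epsilon\|g\|_{H_w}^2,\qquad g\in\dom(a_w).
\end{equation}
If this failed, there would be a bounded sequence in $W$, normalized in $L^2$, whose traces tend to zero in $H_w$. A weak limit point $u\in W$ would have $\|u\|=1$, by the compact embedding. It would also have $\gamma u=0$, since $w$ is locally bounded away from zero. This contradicts the injectivity of $\gamma$ on $W$.

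Choosing $\epsilon=1/(2\lambda_*+2)$ in \eqref{eq:ehrling}, we get
\[
\tfrac12\|u^g\|_1^2-C\|g\|_{H_w}^2\le a_w(g,g)\le\|u^g\|_1^2.
\]
So $a_w$ is bounded below, and its form norm is equivalent to $\|u^g\|_1+\|g\|_{H_w}$. This norm is complete, because $W$ is closed and $\gamma$ is continuous into $L^2_{\rm loc}$. Lemma~\ref{lem:core} shows that $a_w$ is densely defined and that $\cC$ is a core.

For $h\in\cC$ we have $a_w(g,h)=\langle\gamma_Nu^g,h\rangle$. Since $\cC$ is a core, $\DN_wg=f$ holds for $g\in\dom(a_w)$ and $f\in S_w$ if and only if the distribution $\gamma_Nu^g-wf$ annihilates $\cC$. Now $\cC$ is the common kernel of the finitely many distributions $\kappa_i$. So the condition is that $w^{-1}\gamma_Nu^g-f\in\spn\{\kappa_i/w\}=S_w^\perp$, which proves \eqref{eq:op}.

For the last claim we use the trace inequality of Meyers and Ziemer~\cite{MZ}, applied in charts: a measure with $\mu(B_r(x))\le Cr^{n-1}$ for all balls satisfies $\int|f|\,d\mu\le C\|f\|_{W^{1,1}(M)}$ for $f\in C^\infty(M)$. With $\mu=w\,d\sigma$ and $f=v^2$, it gives
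\[
\|\gamma v\|_{H_w}^2\le C\|v\|\,\|v\|_1
\]
for $v\in V_c$, and hence for $v\in V$. Thus $\gamma\colon V\to H_w$ is compact, and so is the inclusion of $\dom(a_w)$ in $S_w$. \qed

\section{The index count: proof of Theorem~\ref{thm:main}}\label{sec:index}

For a subspace $Y\subset V$, let $\ind Y$ be the largest dimension of a subspace of $Y$ on which $Q$ is negative definite. This number is additive over $Q$-orthogonal direct sums, and it does not change when $Y$ is replaced by a dense subspace. The spectral theorem gives $\ind V=\ell-1$. The following computation is an instance of the index theory of restricted quadratic forms; compare~\cite{Ma}.

\begin{proposition}\label{prop:index}
We have $\ind W=\ell-k$.
\end{proposition}

\begin{proof}
By \eqref{eq:V0} and \eqref{eq:z}, the matrix of $Q$ on the vectors $\phi_1,\dots,\phi_{k-1},z_1,\dots,z_{k-1}$ has the form
\[
\begin{pmatrix}0&I\\ I&B\end{pmatrix}.
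\]
Such a matrix is invertible for every symmetric $B$. Deforming $B$ to zero shows that it has $k-1$ negative eigenvalues. So $Q$ is nondegenerate on the span $N$ of these vectors, and $V=N\oplus N'$, where $N'=\{u\in V:Q(N,u)=0\}$. It follows that
\[
\ind N'=(\ell-1)-(k-1)=\ell-k.
\]
Since $N'\subset V_1$ and $N\cap V_1=\spn\{\phi_1,\dots,\phi_{k-1}\}$, we have two $Q$-orthogonal decompositions
\[
\spn\{\phi_1,\dots,\phi_{k-1}\}\oplus N'=V_1=V_0\oplus W.
\]
On both sides $Q$ is nonnegative on the first summand. Hence $\ind W=\ind N'$.
\end{proof}

\begin{proposition}\label{prop:kernel}
We have $\ker\DN_w=\gamma(E)\cap H_w$, and the kernel of $\gamma|_E$ is spanned by $\phi$.
\end{proposition}

\begin{proof}
Let $g\in\ker\DN_w$. By Lemma~\ref{lem:core}, the functional $Q(u^g,\cdot)$ vanishes on $W$, and hence on $V_1$. It is therefore a linear combination $\sum c_iQ(\phi_i,\cdot)$. Then $u^g-\sum c_i\phi_i$ belongs to $E$ and has trace $g$.

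Conversely, let $\psi\in E$ with $g=\gamma\psi\in H_w$. Then $\psi\in V_1$, so $g\in\dom(a_w)$ and $\psi-u^g\in V_0$. Thus $a_w(g,h)=Q(\psi,u^h)=0$ for all $h\in\dom(a_w)$, which means that $g\in\ker\DN_w$.

If $\psi\in E$ has zero trace, then $\psi\in V_0$, and \eqref{eq:V0} forces $\psi=\sum c_i\phi_i$. The equation $Q(\psi,\cdot)=0$ becomes $\sum c_i\kappa_i=0$. By Lemma~\ref{lem:dual}, $\psi$ is a multiple of $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The operator is provided by Theorem~\ref{thm:op}. Its Morse index is the index of its form, namely $\ind\{u^g:g\in\dom(a_w)\}$. This space is dense in $W$, so \eqref{eq:index} follows from Proposition~\ref{prop:index}. Proposition~\ref{prop:kernel} gives \eqref{eq:mult}.

Eigenfunctions are bounded, so the integrability condition in \eqref{eq:mult} is automatic when $w\,d\sigma$ is finite. For $w=\rho$ this is always the case, by Lemma~\ref{lem:green}. If there are no cracks, summing \eqref{eq:flux} over $i\ne j$ verifies the compactness criterion of Theorem~\ref{thm:op} for $w=\rho$. The statement about partitions is Proposition~\ref{prop:spcc}.
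\end{proof}

An ordinary eigenfunction changes sign across $\Gamma$, and so has no cracks. This completes the proof of Theorem~\ref{thm:nodal} as well.

\section{The second variation: proof of Theorem~\ref{thm:hess}}\label{sec:hess}

The classical second variation formulas involve the curvature of $\p D_i$, which is not available here. We therefore keep the partition fixed and vary the metric. For a one-parameter deformation $F_t$, let $Q_t$ and $\langle\cdot,\cdot\rangle_t$ be the form $Q$ and the $L^2$ inner product, computed with the metric pulled back by $F_t$. These are bounded forms on $V$ that depend smoothly on $t$. A dot denotes a derivative at $t=0$.

\subsection{Two identities}

\begin{lemma}\label{lem:ident}
For a deformation as in Theorem~\ref{thm:hess}\textup{(1)}, the section $\xi=\nabla_X\phi$ lies in $V$, and
\begin{equation}\label{eq:ident}
\dot Q(\phi,v)=-Q(\xi,v)\quad\text{for all }v\in V,\qquad \ddot Q(\phi,\phi)=2Q(\xi,\xi).
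\end{equation}
\end{lemma}

\begin{proof}
The paths $t\mapsto F_t(x)$, $x\in\Omega$, remain in $\Omega$. Parallel transport along them defines a pullback of sections $F_t^*$, which is an isomorphism of $V$ with $Q_t(F_t^*u,F_t^*v)=Q(u,v)$. Hence $\phi^t=F_t^*\phi$ satisfies
\begin{equation}\label{eq:pull}
Q_t(\phi^t,v)=0\qquad\text{for all }v\in V.
\end{equation}

We claim that $t\mapsto\phi^t$ is smooth in $V$ near $t=0$. Choose $\theta_1,\dots,\theta_d\in V_c$ such that no nonzero element of $E$ is orthogonal to all of them, and define
\[
A_t\colon V\to V^*\times\bbR^d,\qquad A_tu=\Big(Q_t(u,\cdot),\int u\theta_1,\dots,\int u\theta_d\Big).
\]
The operator $A_0$ is Fredholm and injective. So for small $t$, $A_t$ has the smooth left inverse $(A_t^*A_t)^{-1}A_t^*$. Moreover $A_t\phi^t$ is smooth in $t$, by \eqref{eq:pull} and the joint smoothness of $\phi^t(x)$ in $t$ and $x\in\Omega$. The claim follows, and $\dot\phi=\xi$.

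Differentiating \eqref{eq:pull} once gives the first identity. Differentiating twice with $v=\phi$, and using $Q(\cdot,\phi)=0$, gives $\ddot Q(\phi,\phi)=-2\dot Q(\xi,\phi)=2Q(\xi,\xi)$.
\end{proof}

\subsection{Moving the junction set}

In this subsection we assume the hypotheses of Theorem~\ref{thm:hess}(3), so that $V=H^1_0(\Omega\setminus T;L_\cD)$. Deformations that move $T$ do not act on $V$. We approximate them by deformations that fix $T$, as was done for corner points in~\cite{BCCKM}. This requires a gradient bound of the kind known for segregated states~\cite{CTV}.

\begin{lemma}\label{lem:lip}
The function $|\nabla\phi|$ is bounded on $O\setminus T$ for every open $O\Subset\Omega$.
\end{lemma}

\begin{proof}
As $\mu_i\in H^{-1}(M)$, it does not charge the polar set $T\cup\Sigma$. There are no cracks, so \eqref{eq:flux} gives $|\Delta u_i|(B\cap\Omega)\le Cr^{n-1}$ for every ball $B$ of radius $r$.

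Let $x\in\Omega\setminus D_i$, and let $B_r(x)\subset\Omega$ be a small ball. Let $h\ge0$ be the harmonic function on this ball with the boundary values of $u_i$. Then $u_i-h$ is the Green potential of $-\Delta u_i$. At distance $d$ the Green function is at most $Cd^{2-n}$, or $C\log(Cr/d)$ if $n=2$. Summing over dyadic annuli gives $|u_i-h|\le Cr$ almost everywhere.

By \eqref{eq:cover}, $B_{r/2}(x)$ meets some $D_j$ with $j\ne i$. On this intersection $u_i=0$, and so $h\le Cr$. Harnack's inequality now gives $u_i\le Cr$ on $B_{r/2}(x)$. Thus $u_i\le C\dist(\cdot,M\setminus D_i)$ on compact subsets of $\Omega$, and the interior gradient estimate in $D_i$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:move}
The conclusions of Lemma~\ref{lem:ident} hold for every one-parameter deformation of $\Omega$ whose support meets $T$ in a compact set $K$.
\end{lemma}

\begin{proof}
Write $F_t(x)=\exp_xZ_t(x)$, where $Z_t=tX+\frac12t^2Y+O(t^3)$. Choose an open set $O$ with $K\subset O\Subset\Omega$, take $\eta_m$ as in \eqref{eq:cutoff}, and put $F_t^m=\exp((1-\eta_m)Z_t)$. For fixed $m$ and small $t$ this is a diffeomorphism that fixes $T$ pointwise and agrees with $F_t$ outside $O$. It is therefore a deformation of $\Omega\setminus T$. By Lemma~\ref{lem:ident}, its forms $Q_t^m$ satisfy \eqref{eq:ident} with $\xi_m=(1-\eta_m)\xi\in V$.

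The pullback of the metric by $\exp Z$ is, at each point, a smooth function of the $1$-jet of $Z$. So the coefficients of $\dot Q^m$ are linear in the $1$-jet of $(1-\eta_m)X$. Those of $\ddot Q^m$ are quadratic in this jet, plus a term linear in the $1$-jet of $(1-\eta_m)Y$. Since $\|\eta_m\|_1\to0$, these coefficients converge to those of $\dot Q$ in $L^2$ and to those of $\ddot Q$ in $L^1$, respectively. They agree with their limits outside $O$, while $\phi$ and $\nabla\phi$ are bounded in $O$. Hence
\[
\dot Q^m(\phi,\cdot)\to\dot Q(\phi,\cdot)\ \text{ in }V^*,\qquad \ddot Q^m(\phi,\phi)\to\ddot Q(\phi,\phi).
\]
In particular, $Q(\xi_m,\cdot)$ converges in $V^*$. Also $\xi_m\to\xi$ in $L^2$. The inequality
\[
\|u\|_1\le\|Q(u,\cdot)\|_{V^*}+(\lambda_*+1)\|u\|
\]
shows that $\xi_m$ is Cauchy in $V$. So $\xi\in V$, and \eqref{eq:ident} passes to the limit.
\end{proof}

\subsection{The Hessian and its index}

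\begin{proof}[Proof of Theorem~\ref{thm:hess}]
The argument uses the deformation only through Lemma~\ref{lem:ident}, so by Lemma~\ref{lem:move} it proves (3) along with (1) and (2).

The ground state energies of the $D_i$ are simple and isolated, so they depend smoothly on the parameters. There are also smooth curves $\psi_i^t\in H^1_0(D_i;L)$, with $\psi_i^0=\phi_i$, such that
\begin{equation}\label{eq:gs}
Q_t(\psi_i^t,v)=(e_i(t)-\lambda_*)\langle\psi_i^t,v\rangle_t,\qquad v\in H^1_0(D_i;L).
\end{equation}
Differentiate with $v=\phi_i$. Using \eqref{eq:ident} and \eqref{eq:green}, we find
\begin{equation}\label{eq:first}
b_i\dot e_i=\dot Q(\phi,\phi_i)=-Q(\xi,\phi_i)=-\int_\Gamma\kappa_i\,g\,d\sigma.
\end{equation}
These numbers sum to zero. Since $|g|\le C\rho$, we have $g^2\le C\rho|\gamma\xi|$, and so $g\in H_1$ by \eqref{eq:green}. Thus all the $\dot e_i$ vanish exactly when $g\in\gamma(V)\cap S_1=\dom(a)$.

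Suppose that they do, and put $y=\sum_i\dot\psi_i\in V_0$. The first derivative of \eqref{eq:gs} gives $\dot Q(\phi,v)+Q(y,v)=0$ for $v\in V_0$, that is, $Q(\xi-y,V_0)=0$. Hence $\xi-y\in u^g+\Phi$. The second derivative with $v=\phi_i$, summed over $i$, gives
\[
\sum_ib_i\ddot e_i=\ddot Q(\phi,\phi)+2\dot Q(\phi,y)=2Q(\xi,\xi-y)=2Q(\xi-y,\xi-y)=2a(g,g).
\]
This proves (1).

Next, suppose that a $p$-parameter deformation satisfies $\Lambda(F_s\cD)\le\lambda_*-c|s|^2$. Along each line $t\mapsto ts$ with $s\ne0$, we have $\dot e_i=0$ and $\ddot e_i<0$ for all $i$. The corresponding section $g_s$ depends linearly on $s$, and $a(g_s,g_s)<0$ by (1). So $p\le\Mor\DN_1=\delta(\phi)$.

Conversely, let $p=\delta(\phi)$. Since $\cC$ is a core, $a$ is negative definite on a $p$-dimensional subspace of $\cC$, with basis $g_1,\dots,g_p$. Any $g\in C_c^\infty(\Gamma;L)$ extends to a smooth section $v$ compactly supported in $\{\nabla\phi\ne0\}$. Then $X=v\nabla\phi/|\nabla\phi|^2$ is an ordinary vector field with $(\nabla_X\phi)|_\Gamma=g$. Let $X_l$ and $Y_j$ be obtained in this way from $g_l$ and $\gamma z_j$, and set
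\[
F_{s,\tau}=\exp\Big(\sum_{l\le p}s_lX_l+\sum_{j<k}\tau_jY_j\Big),\qquad e_i(s,\tau)=\lambda_1(F_{s,\tau}(D_i)).
\]
At the origin, \eqref{eq:first} and \eqref{eq:z} give $\p_{s_l}e_i=0$ for all $i$, and
\[
\p_{\tau_j}(e_i-e_k)=-\frac{\delta_{ij}}{b_i}-\frac1{b_k},\qquad i,j<k.
\]
This matrix is negative definite. The implicit function theorem yields a smooth $\tau(s)=O(|s|^2)$ for which all the $e_i(s,\tau(s))$ coincide. By (1), their common value has a critical point at $s=0$, where its second derivative in the direction $s$ is $2\|\phi\|^{-2}a(\sum s_lg_l,\sum s_lg_l)$. This is negative definite, which proves (2).
\end{proof}

\subsection{Minimal partitions}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Assume (a), so that $\lambda_*$ is the $k$th eigenvalue of $-\Delta^L$. The ground states of a family $\cD'$ as in (b) define $k$ disjointly supported elements of $V$. The min-max principle gives $\lambda_*\le\Lambda(\cD')$, as in~\cite{BCCMhom,HHOT}. Next, (b) implies (c), because parallel transport carries a trivialization of $L$ over $D_i$ to one over $F_s(D_i)$. Finally, (c) implies (a) by Theorem~\ref{thm:hess}(2).
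\end{proof}

For Corollary~\ref{cor:min} we quote two results. The first is the extremality condition \cite[Theorem~3.4]{HHOT}. If $\{\omega_i\}$ is minimal, with energy $\lambda_*$, then there are nonnegative multiples $u_i$ of the positive ground states of the $\omega_i$, not all zero, such that
\begin{equation}\label{eq:ext}
(\Delta+\lambda_*)u_i\ge0,\qquad (\Delta+\lambda_*)\Big(u_i-\sum_{j\ne i}u_j\Big)\le0\qquad\text{in }\Omega.
\end{equation}

The second concerns a nontrivial $k$-tuple of nonnegative $H^1_{\rm loc}$ functions on a domain in $\bbR^d$, with pairwise products zero, that satisfies \eqref{eq:ext} with $\lambda_*=0$. Such functions are locally Lipschitz~\cite{CTV}. Their common zero set has empty interior, and is a $C^1$ hypersurface outside a closed singular set~\cite{TT}. They form an energy-minimizing map into a tree \cite[Theorem~1.6]{WZ}, and so the singular set has locally finite $\cH^{d-2}$ measure~\cite{Al}. A summary of this theory is given in \cite[Sections~1--2]{OV}.

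\begin{proof}[Proof of Corollary~\ref{cor:min}]
Apply the second result to the functions $e^{\sqrt{\lambda_*}\,t}u_i(x)$ on $\Omega\times\bbR$. It shows that the sets $D_i=\{u_i>0\}$ are open and disjoint, with dense union. The set $\omega_i$ does not meet $D_j$ for $j\ne i$, so $u_i\not\equiv0$. Hence $\omega_i\subset D_i\subset\overline{\omega_i}$, and $D_i$ is connected.

On $\Int\overline{D_i}$ the other $u_j$ vanish, so \eqref{eq:ext} gives $(\Delta+\lambda_*)u_i=0$ there. By the strong maximum principle, $D_i=\Int\overline{D_i}=\Int\overline{\omega_i}$. Moreover $u_i$ is a ground state of $D_i$ with eigenvalue $\lambda_*$. On $D_{ij}$, the second inequality in \eqref{eq:ext} for $i$ and for $j$ gives $(\Delta+\lambda_*)(u_i-u_j)=0$, which is the SPCC.

A regular point of the zero set borders at most two of the sets $D_i\times\bbR$. So $T\times\bbR$ lies in the singular set and has locally finite $\cH^{n-1}$ measure. By slicing, $T$ has locally finite $\cH^{n-2}$ measure, and is polar. Thus $\Omega\setminus T$ is connected, and by \eqref{eq:cover} so is the graph of neighbors.

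Proposition~\ref{prop:spcc} now shows that $\cD$ is the nodal partition of an eigenfunction of $-\Delta^\cD$. Since $\cD$ is minimal, condition (c) of Corollary~\ref{cor:local} holds on $\Omega\setminus T$. The deficiency is therefore zero.
\end{proof}

\section{Lune partitions of the sphere}\label{sec:sphere}

We illustrate the results with a non-bipartite example in arbitrary dimension. Write points of $\mathbb S^n$ as $(z,y)\in\mathbb C\times\bbR^{n-1}$. Let $\cD$ consist of $k=2j+1\ge3$ congruent lunes, bounded by the sets where $\arg z\in(2\pi/k)\mathbb Z$. The junction set $T=\{z=0\}$ has codimension two. Since $k$ is odd, sections of $L_\cD$ are functions that change sign when $\arg z$ increases by $2\pi$, and $\cD$ is the nodal partition of $\phi=\operatorname{Im}z^{k/2}$.

Let $m\in\{\frac12,\frac32,\dots\}$, and let $f(y)$ be a homogeneous polynomial of degree $d$. On the sphere,
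\[
-\Delta(z^mf)=\nu(\nu+n-1)z^mf-z^m\Delta_yf,\qquad \nu=m+d.
\]
The real and imaginary parts of the $z^mf$ lie in $V$ by Lemma~\ref{lem:trunc}, and they span a dense subspace of $L^2$. The Laplacian acts on them triangularly. So its eigenvalues are $\nu(\nu+n-1)$ with $\nu=q+\frac12$, $q=0,1,\dots$, of multiplicity $2\binom{q+n-1}{n-1}$. Our eigenfunction has $q=j$, and $\sigma(\Gamma)$ is finite. Theorem~\ref{thm:main} gives, for both weights,
\[
\Mor\DN_w=2\binom{j+n-1}{n}-2j,\qquad \dim\ker\DN_w=2\binom{j+n-1}{n-1}-1.
\]

Five lunes therefore have exactly $2n-2$ unstable directions. For three lunes the index is zero and the nullity is $2n-1$. By Proposition~\ref{prop:kernel}, the kernel is spanned by the traces of
\[
\operatorname{Re}z^{3/2},\qquad y_l\operatorname{Re}z^{1/2},\qquad y_l\operatorname{Im}z^{1/2}\qquad(1\le l\le n-1),
\]
which are derivatives of $\phi$ along rotations of the sphere. So the second variation \eqref{eq:hess} is nonnegative, even for deformations that move $T$, and it vanishes only when the normal velocity is that of a rotation. This agrees with the minimality of the three-lune partition, proved in all dimensions in~\cite{OV}.

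\appendix

\section{Sign bundles and valid weights}\label{sec:weights}

Let $\cD$ be a two-sided, weakly regular partition of a planar domain, in the sense of~\cite{BCHS}. Its junction set is contained in the finite set of interior vertices, so $\cD$ is admissible. All valid weights give unitarily equivalent operators \cite[Proposition~2.6 and Theorem~3.1]{BCHS}. We may therefore use weights with $\chi_i=-\chi_j$ on each common arc of $\p D_i$ and $\p D_j$.

The form domain of $\Delta^\chi$ then consists of the tuples $v=(v_i)$, with $v_i\in H^1(D_i)$, that vanish on $\p\Omega$ and satisfy $v_i=-v_j$ on common arcs. Such a tuple is a locally $H^1$ section of $L_\cD$ away from the vertices, and $|v|\in H^1_0(\Omega)$. Points are polar, so $v\in H^1_0(\Omega\setminus T;L_\cD)$ by Lemma~\ref{lem:trunc}. Conversely, the form domain of $\Delta^\chi$ is closed and contains all test sections of $L_\cD$. Hence $\Delta^\chi=\Delta^\cD$.

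The rule $v\mapsto\chi_iv_i$ trivializes $L_\cD$ along each arc. It identifies $\gamma$, $S_1$ and $a_1$ with the trace, the subspace $S_\chi$ and the form of \cite[Sections~2--3]{BCHS}. So $\DN_1$ is their operator $\DN(\Gamma,\lambda_*,\chi)$. The arcs have finite total length, and Theorem~\ref{thm:main} therefore yields both formulas of \cite[Theorem~1.7]{BCHS}.

\end{document}
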